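# Nowhere weakly symmetric functions and van der Waerden's theorem at a point

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

The symmetric behavior of a real function at $x$ is usually measured by the first difference $f(x+h)-f(x-h)$ or by the second difference $f(x+h)+f(x-h)-2f(x)$ as $h\to0$; see [13]. A function whose first difference stays away from $0$ at every point is called uniformly antisymmetric. The possible ranges of such functions were studied in [2], [4] and [10]. Ciesielski [1] introduced the second order counterpart, which he called a uniformly anti-Schwartz function.

**Definition.** A function $f:\mathbb R\to\mathbb R$ is *nowhere weakly symmetric* if every $x$ has a $d(x)>0$ such that $|f(x+h)+f(x-h)-2f(x)|\ge d(x)$ whenever $0<h<d(x)$.

An example whose values are natural numbers was given in [1]. Ciesielski, Muthuvel and Nowik [3] proved that there is none with two values. They also showed that if countably many $h$ may be disregarded at each point, then a two-valued example exists exactly when the continuum hypothesis (CH) holds. This left open whether three values, or any finite number of values, can suffice. We know of no later result on this question.

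We prove that **a nowhere weakly symmetric function with finite range exists if and only if $2^{\aleph_0}<\aleph_\omega$.** If $2^{\aleph_0}=\aleph_n$, then $n+2$ values are necessary and $2^{n+1}$ are sufficient. The case $n=1$ of the lower bound is the two-value theorem of [3].

The question is the first case of a pointwise form of van der Waerden's theorem.

**Definition.** Let $F$ be a finite set of rationals containing $0$, and let $f$ be a coloring of a $\mathbb Q$-subspace $V$ of $\mathbb R$. For $x\in V$ put
$$T_x=\{h\in V: h>0 \text{ and } f \text{ is constant on } x+hF\}.$$
Call $x$ an *$F$-point* if $T_x$ has arbitrarily small elements. $W(F)$ is the statement that every finite coloring of $\mathbb R$ has an $F$-point.

Van der Waerden's theorem provides arbitrarily short monochromatic copies of $F$, and $W(F)$ asks that they can be anchored at a single point. This is trivial for $|F|\le2$. For $|F|=3$ we show that $W(F)$ is equivalent to $2^{\aleph_0}>\aleph_\omega$. For $|F|\ge4$ a large continuum is necessary but no longer sufficient: Martin's axiom refutes $W(F)$, whatever the size of the continuum. On the other hand, $W(F)$ holds for every $F$ after adding at least $\aleph_\omega$ Cohen reals, and also if Lebesgue measure extends to all sets of reals. Finally, if we ask for an uncountable $T_x$ in place of an $F$-point, the dividing line is $\aleph_\omega$ for all $|F|\ge3$.

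The closest work in Ramsey theory concerns infinite monochromatic sumsets. Hindman, Leader and Strauss [8] showed that these can be avoided in $\mathbb R$ if $2^{\aleph_0}<\aleph_\omega$, and consistently they cannot be avoided [9]. Our Theorems 2 and 3 adapt the colorings of [8, Section 2]. For countable spaces we use a theorem of Komjáth and Shelah [10].

**Notation.** $\mathfrak c=2^{\aleph_0}$; by König's theorem $\mathfrak c\ne\aleph_\omega$. A *space* is a $\mathbb Q$-subspace of $\mathbb R$. When a basis is fixed, $y_b$ is the coefficient of the basis vector $b$ in $y$, $\operatorname{supp}y=\{b:y_b\ne0\}$, and $\|y\|=\sum_b|y_b|$. A $k$-coloring has at most $k$ colors. A coloring has no $F$-points if and only if it has a *gauge*, that is, a positive function $d$ with $T_x\cap(0,d(x))=\emptyset$ for all $x$.

For each $F$ we fix a finite coloring $c$ of $\mathbb Q\setminus\{0\}$ such that
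$$c\bigl((t-u)q\bigr)\ne c\bigl((t'-u)q\bigr)\quad\text{for distinct } t,t',u\in F \text{ and } q\ne0. \tag{1}$$
It exists because the pairs to be separated form a graph of bounded degree. For $F=\{-1,0,1\}$ we need $c(q)\ne c(-q)$ and $c(q)\ne c(2q)$, and two colors suffice: take the exponent of $2$ in $q$, add $1$ if $q<0$, and reduce mod $2$.

## 1. Three points and few colors

The proof below is a color focusing argument, in which each additional aleph yields one more color.

**Theorem 1.** *Let $F=\{0,s,t\}$ have three elements and let $V$ be a space with $|V|\ge\aleph_n$. Then every $(n+1)$-coloring of $V$ has an $F$-point.*

**Proof.** Let $f$ be a finite coloring of $V$ with a gauge $d$. We show that $f$ uses at least $n+2$ colors. Say that the pair $(x,h)$ *aims at* $z$ if
$$0<h<d(x),\qquad f(x+sh)=f(x),\qquad z=x+th.$$
In this case $f(z)\ne f(x)$.

**Claim.** *Let $W\subseteq V$ be a space with $|W|\ge\aleph_m$ and let $a\in V$. There are $z\in a+W$ and pairs $(x_i,h_i)\in(a+W)\times W$ $(i\le m)$ aiming at $z$ such that the colors $f(x_0),\dots,f(x_m)$ are distinct.*

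**Proof.** We use induction on $m$. The set $a+W$ is dense in $\mathbb R$, so one of its finitely many color classes is dense in an open interval. Pick $x_0$ in this class and in this interval. The class approaches $x_0$ from both sides, so it contains $x_0+sh_0$ for some $h_0\in W$ with $0<h_0<d(x_0)$. Taking $z=x_0+th_0$ settles $m=0$.

Now let $|W|\ge\aleph_{m+1}$ and fix a subspace $W_0\subseteq W$ of size $\aleph_m$. For each $b\in a+W$ apply the inductive hypothesis to $W_0$ and $b$. We get pairs $(b+u_i,h_i)$ aiming at a point $b+w$, where $u_i,h_i,w\in W_0$. There are at most $\aleph_m$ possibilities for the list consisting of these elements and of the colors $f(b+u_i)$, $f(b+w)$. Hence the list is the same for all $b$ in an uncountable set $X\subseteq a+W$.

All but countably many points of $X$ are limits of $X$ from both sides. Fix such a point $b\in X$, and put $x_i=b+u_i$ for $i\le m$ and $x_{m+1}=b+w$. Choose $b'=b+s\eta\in X$ with $\eta>0$ so small that $\eta<d(x_{m+1})$ and $h_i+\eta<d(x_i)$ for $i\le m$. Note that $\eta\in W$. Put $z=x_{m+1}+t\eta$.

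For $i\le m$ we have $x_i+t(h_i+\eta)=z$ and
$$f\bigl(x_i+s(h_i+\eta)\bigr)=f(b'+u_i+sh_i)=f(b'+u_i)=f(x_i),$$
so $(x_i,h_i+\eta)$ aims at $z$. Also $f(x_{m+1}+s\eta)=f(b'+w)=f(x_{m+1})$, so $(x_{m+1},\eta)$ aims at $z$. Finally $f(x_{m+1})\ne f(x_i)$ for $i\le m$, because $(x_i,h_i)$ aims at $x_{m+1}$. ∎

Apply the Claim with $W=V$ and $m=n$. The colors $f(x_0),\dots,f(x_n),f(z)$ are distinct. ∎

## 2. Colorings below $\aleph_\omega$

We first construct a coloring, in any dimension, which forces $h$ to have bounded coefficients and bounded denominators.

**Theorem 2.** *Let $s,t$ be nonzero rationals with $|s|\ne|t|$. There is a $k$ such that every space $V$ with a fixed basis has a $k$-coloring $g$ with the following property. For each $x\in V$ there is a positive integer $N$ such that, if $g(x+sh)=g(x+th)$, then $\|h\|\le N$ and all coefficients of $Nh$ are integers.*

**Proof.** By rescaling $h$ we may assume that $s,t$ are coprime integers with $|s|<|t|$. Put $r=t/s$. The coloring $g$ is the product of the colorings described in (i)–(iii), in each of which $0$ is colored arbitrarily. In each case we fix $x$ and see which $h$ are excluded.

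(i) Put $\theta=\sqrt{|r|}$ and color $y$ by $\lfloor\log_\theta\|y\|\rfloor$ mod $4$. If $\|h\|$ is large, then $\|x+th\|/\|x+sh\|$ lies strictly between $\theta$ and $\theta^3$. The two integer parts then differ by $1$, $2$ or $3$.

(ii) For each prime $p$ dividing $st$, let $v_p(y)$ be the least $p$-adic valuation of a coefficient of $y$, with $v_p(0)=\infty$. Let $e$ be the exponent of $p$ in $st$, and color $y$ by $v_p(y)$ mod $(e+1)$. If $v_p(h)<v_p(x)-e$, then $v_p(x+sh)=v_p(sh)$ and $v_p(x+th)=v_p(th)$. These numbers differ by $\pm e$.

(iii) Let $R=\mathbb Z[1/(st)]$, and let $L_j$ be the set of those $y$ for which all coefficients of $j!\,(t-s)^jy$ lie in $R$. The $L_j$ are increasing $R$-modules with union $V$, and $s,t,r$ are units of $R$. Hence, for $j\ge2$, multiplication by $r$ permutes the cosets of $L_{j-2}$ contained in $L_j\setminus L_{j-1}$. It fixes none of them, since $(r-1)y\in L_{j-2}$ implies $(t-s)y\in L_{j-2}$, and so $y\in L_{j-1}$. We can therefore color these cosets with three colors so that $C$ and $rC$ always get different colors. Give each $y\in L_j\setminus L_{j-1}$ the color of its coset, and color $L_1$ arbitrarily.

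Suppose that $x\in L_i$ and $h\in L_j\setminus L_{j-1}$ with $j\ge i+2$. Then $x+sh$ and $x+th$ lie in the cosets $C=sh+L_{j-2}$ and $rC$, so their colors differ.

Thus $g(x+sh)=g(x+th)$ implies that $\|h\|$ is bounded, that $v_p(h)$ is bounded from below for the primes dividing $st$, and that $h\in L_{i+1}$, with bounds depending only on $x$. The last two facts give a common denominator for the coefficients of all such $h$. ∎

Observe that these $h$ have at most $N^2$ nonzero coefficients, all taken from one finite set.

**Theorem 3.** *Let $|F|\ge3$, let the coloring $c$ in (1) have $l$ colors, and let $\lambda$ be an uncountable cardinal. If every space of size less than $\lambda$ has a $k$-coloring without $F$-points, then every space of size $\lambda$ has a $kl$-coloring without $F$-points. The same holds for colorings in which every $T_x$ is countable.*

**Proof.** Let $\{b_\alpha:\alpha<\lambda\}$ be a basis of the space, and write $y_\alpha$ for the coefficient of $b_\alpha$. The span of $\{b_\beta:\beta\le\alpha\}$ has size less than $\lambda$, so it has a $k$-coloring $f_\alpha$ of the required kind. For $y\ne0$ let $\alpha(y)$ be the largest $\alpha$ with $y_\alpha\ne0$, and put
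$$f(y)=\bigl(c(y_{\alpha(y)}),\,f_{\alpha(y)}(y)\bigr).$$
Color $0$ arbitrarily.

Let $h\in T_x$, and let $\alpha$ be the largest index at which $x$ or $h$ has a nonzero coefficient. Suppose that $x_\alpha+uh_\alpha=0$ for some $u\in F$. Then $h_\alpha\ne0$, and for every other $t\in F$ the last nonzero coefficient of $x+th$ is $(t-u)h_\alpha$. There are at least two such $t$, and by (1) the corresponding points have different colors. This is a contradiction.

Hence $\alpha(y)=\alpha$ for all $y\in x+hF$. In particular $x\ne0$, $\alpha=\alpha(x)$, and $f_{\alpha(x)}$ is constant on $x+hF$. So $T_0$ is empty, and for $x\ne0$ the set $T_x$ is contained in the corresponding set for $f_{\alpha(x)}$. ∎

**Theorem 4.**

*(a) If $|F|=3$, then $W(F)$ holds if and only if $\mathfrak c>\aleph_\omega$.*

*(b) A nowhere weakly symmetric function with finite range exists if and only if $\mathfrak c<\aleph_\omega$. If $\mathfrak c=\aleph_n$, then the least possible number of values is at least $n+2$ and at most $2^{n+1}$.*

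**Proof.** (a) Let $F=\{0,s,t\}$. If $\mathfrak c>\aleph_\omega$, then Theorem 1 applies for every $n$. For the converse it suffices, by Theorem 3, to color every countable space without $F$-points using a number of colors that depends only on $F$.

For $s=-t$ we use Theorem 1 of [10]. It states that every countable $A\subseteq\mathbb R$ has a $2$-coloring $f$ such that, for each $x\in A$, we have $f(x+h)\ne f(x-h)$ whenever $h>0$ is small enough and $x\pm h\in A$.

For $|s|\ne|t|$, enumerate a basis as $b_0,b_1,\dots$. Color $y$ by the value $g(y)$ of Theorem 2, together with the value of $c$ at the last nonzero coefficient of $y$. Let $h\in T_x$. The support of $h$ cannot reach beyond the last element of the support of $x$, as otherwise $x+sh$ and $x+th$ would have last coefficients $sq$ and $tq$, contrary to (1). By Theorem 2 only finitely many $h$ remain, so $T_x$ is finite.

(b) Let $F=\{-1,0,1\}$. A nowhere weakly symmetric function, regarded as a coloring, has no $F$-points. Conversely, given a finite coloring without $F$-points, replace the colors by distinct powers of $3$. The integer $3^i+3^j-2\cdot3^m$ vanishes only if $i=j=m$, so the resulting function is nowhere weakly symmetric.

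The equivalence now follows from (a), and the lower bound follows from Theorem 1. For the upper bound, start with two colors for countable spaces and apply Theorem 3 with $l=2$ a total of $n$ times. ∎

We have not determined the least number of values. Under CH it is $3$ or $4$.

## 3. Four points and Martin's axiom

With a fourth point available, a topological condition on the basis can replace the bound on its size. The closest pair in the support plays a role similar to that of the splitting levels in [4].

**Theorem 5.** *For every $F$ with $|F|\ge4$ there is a $k$ with the following property. Let $P_1\subseteq P_2\subseteq\cdots$ be compact sets of reals whose union is linearly independent over $\mathbb Q$, and let $B\subseteq\bigcup_jP_j$. Then the span of $B$ has a $k$-coloring without $F$-points.*

**Proof.** The set $F$ has two nonzero elements of different absolute value. Let $g$ be the coloring given by Theorem 2 for these elements and the basis $B$.

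Let $\mathcal E$ consist of the subsets of $B$ with one or two elements. Give them the weights
$$w(\{b\})=\min\{j:b\in P_j\},\qquad w(\{b,b'\})=\frac1{|b-b'|}\quad(b\ne b').$$
Order $\mathcal E$ linearly so that sets of smaller weight come earlier. For a nonempty finite $U\subseteq B$, let $e(U)$ be the last member of $\mathcal E$ contained in $U$. For $y\ne0$ and $e=e(\operatorname{supp}y)$ put
$$f(y)=\bigl(g(y),\,c(y_{\min e}),\,c(y_{\max e})\bigr).$$
Let $f(0)$ be any color with first coordinate $g(0)$.

Fix $x$, and choose a positive integer $M$ exceeding the weights of all members of $\mathcal E$ contained in $\operatorname{supp}x$. Let $h\in T_x$, and put $U=\operatorname{supp}x\cup\operatorname{supp}h$ and $e=e(U)$.

**Claim.** $w(e)\le M$.

**Proof.** Otherwise some $b\in e$ lies outside $\operatorname{supp}x$. For every nonzero $t\in F$, the coefficient of $b$ in $x+th$ is $th_b\ne0$. If $e$ has a second element $b'$, then $x_{b'}+th_{b'}$ vanishes for at most one $t$, since $b'\in U$. As $F$ has at least three nonzero elements, there are two of them, $t$ and $t'$, such that the supports of $x+th$ and $x+t'h$ both contain $e$. These supports are subsets of $U$, so the same set $e$ is selected in both. By (1) we have $c(th_b)\ne c(t'h_b)$, which contradicts $h\in T_x$. ∎

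By the Claim, $\operatorname{supp}h\subseteq P_M$, and the elements of $\operatorname{supp}h$ are at distance at least $1/M$ from each other. By Theorem 2, the sequence $q_1,\dots,q_m$ of nonzero coefficients of $h$ belongs to a finite set depending only on $x$. For each such sequence, the function $\sum q_iz_i$ has no zero on the compact set
$$\{z\in P_M^{\,m}:|z_i-z_j|\ge1/M\text{ for }i\ne j\},$$
because $P_M$ is linearly independent. It is therefore bounded away from $0$ there. Hence $x$ is not an $F$-point. ∎

Recall that $\mathfrak p$ is the least size of a family of subsets of a countable set such that every finite subfamily has infinite intersection, but no infinite set is almost contained in every member. We have $\aleph_1\le\mathfrak p\le\mathfrak c$, and Martin's axiom implies $\mathfrak p=\mathfrak c$ (see [11]). We write $\mathfrak p^{+n}$ for the $n$-th successor of $\mathfrak p$.

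**Theorem 6.** *If $\mathfrak c\le\mathfrak p^{+n}$ for some $n<\omega$, in particular under Martin's axiom, then $W(F)$ fails for every $F$ with $|F|\ge4$.*

**Proof.** The following Claim is proved by the argument which shows that sets of size less than $\mathfrak p$ are $\gamma$-sets [6].

**Claim.** *Every linearly independent $B\subseteq\mathbb R$ with $|B|<\mathfrak p$ is covered by sets $P_j$ as in Theorem 5.*

**Proof.** Consider the pairs $(m,K)$ in which $m$ is a positive integer and $K$ is a finite family of disjoint closed intervals, with rational endpoints and lengths less than $1/m$, satisfying the following condition: if $z_I\in I$ for $I\in K$, and the integers $a_I\in[-m,m]$ are not all zero, then $\sum a_Iz_I\ne0$. There are countably many such pairs.

For any $m$ and any finite subset of $B$, small enough intervals around its points give such a pair. Consequently, any finitely many of the sets
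$$\{(m,K):b\in\textstyle\bigcup K\}\quad(b\in B),\qquad\{(m,K):m\ge j\}\quad(j<\omega)$$
have infinite intersection. There are fewer than $\mathfrak p$ of these sets. So there is a sequence $(m_i,K_i)$ such that $m_i\to\infty$ and each $b\in B$ lies in $\bigcup K_i$ for all large $i$.

Put $P_j=\bigcap_{i\ge j}\bigcup K_i$. These sets are compact and increasing, and they cover $B$. Finitely many distinct points of $P_j$ lie in distinct intervals of $K_i$ for all large $i$, so they satisfy no nontrivial integer relation. ∎

By the Claim and Theorem 5, all spaces of size less than $\mathfrak p$ have colorings without $F$-points, with a fixed finite number of colors. Now apply Theorem 3 to the finitely many cardinals $\lambda=\mathfrak p,\mathfrak p^+,\dots,\mathfrak c$. ∎

## 4. Progressions of every length

We need a form of Kuratowski's free set theorem [12].

(2) *Suppose that for each $i<m$ a countable set $S_i(\alpha_j:j\ne i)$ is assigned to each sequence $(\alpha_j:j<m,\ j\ne i)$ of ordinals below $\omega_m$. Then there are $\alpha_0<\dots<\alpha_{m-1}<\omega_m$ such that $\alpha_i\notin S_i(\alpha_j:j\ne i)$ for every $i$.*

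To see this, choose the ordinals $\omega_i\le\alpha_i<\omega_{i+1}$ in decreasing order of $i$. When choosing $\alpha_i$, avoid all the sets $S_i(\beta_0,\dots,\beta_{i-1},\alpha_{i+1},\dots,\alpha_{m-1})$ with $\beta_0,\dots,\beta_{i-1}<\omega_i$. Their union has size at most $\aleph_i$.

**Theorem 7.** *$W(F)$ holds for every $F$ in each of the following cases.*

*(a) Lebesgue measure extends to a countably additive measure on all subsets of $\mathbb R$.*

*(b) The universe is obtained by adding $\kappa\ge\aleph_\omega$ Cohen reals to a model of ZFC.*

**Proof.** In both cases we establish the following statement, which does not mention colors.

(3) *For every $d:\mathbb R\to(0,\infty)$ and every $m\ge2$ there are $x$ and $h>0$ such that $h<d(x+ih)$ for all $i<m$.*

**Claim 1.** *(3) implies $W(F)$ for every $F$.*

**Proof.** We may assume that $F\subseteq\mathbb Z$ and $|F|\ge2$. Suppose that a $k$-coloring $f$ of $\mathbb R$ has a gauge $d$. By van der Waerden's theorem (see [7]) there is an $m$ such that every $k$-coloring of $\{0,\dots,m-1\}$ is constant on some subset $a+qF$, with $q$ a positive integer. Here $0\le a<m$ and $q<m$. Apply (3) to $d/m$ and color $i$ by $f(x+ih)$. We get $qh\in T_{x+ah}$ and $qh<d(x+ah)$, a contradiction. ∎

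To prove (3) we use the linear forms by which Szemerédi's theorem is deduced from hypergraph removal (see [5]). For $z=(z_0,\dots,z_{m-1})$ put
$$h(z)=\sum_{j<m}z_j,\qquad y_i(z)=\sum_{j<m}(i-j)z_j.$$
Then $y_i=y_0+ih$, and $y_i$ does not depend on $z_i$. We must find $z$ with $0<h(z)<d(y_i(z))$ for all $i<m$.

**Claim 2.** *(a) implies (3).*

**Proof.** Let $\mu$ be the restriction of the extended measure to $J=[-\frac12,\frac12]$. For any $A\subseteq J^m$ put
$$P(A)=\int\cdots\int 1_A\,d\mu(z_0)\cdots d\mu(z_{m-1}),$$
with the integrations performed in this fixed order. Every function on $J$ is $\mu$-measurable, so $P$ is well defined. By monotone convergence it is a countably additive probability measure. It agrees with Lebesgue measure on Borel sets.

Let $\gamma=(2m)^{1-m}$. Choose $0<\varepsilon\le\frac14$ so small that each of the sets $A_i=\{z\in J^m:d(y_i(z))\le\varepsilon\}$ satisfies $P(A_i)<\gamma/(2m)$. Put $H=\{z\in J^m:0<h(z)<\varepsilon\}$. If $|z_j|\le1/(4m)$ for all $j\ge1$, then the values of $z_0$ with $z\in H$ fill an interval of length $\varepsilon$. Hence $P(H)\ge\gamma\varepsilon$.

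Fix $i$ and partition $J$ into intervals of length at most $\varepsilon/m$. This partitions $J^m$ into finitely many columns $C$, each of which restricts every coordinate except $z_i$ to one of the intervals. On $C\cap H$ the coordinate $z_i$ is confined to an interval $I_C\subseteq J$ of length at most $2\varepsilon$. The indicator of $A_i\cap C$ does not depend on $z_i$, so the iterated integral factors:
$$P(A_i\cap C\cap\{z_i\in I_C\})=\mu(I_C)\,P(A_i\cap C).$$
Summing over $C$ gives $P(A_i\cap H)\le2\varepsilon P(A_i)<\gamma\varepsilon/m$. Therefore the sets $A_i$ do not cover $H$, and any $z\in H\setminus\bigcup_i A_i$ is as required. ∎

**Claim 3.** *(b) implies (3).*

**Proof.** We work in the ground model. As conditions we take the finite partial functions from $\kappa$ to the nonempty open intervals with rational endpoints. A stronger condition has a larger domain and smaller intervals. This forcing is ccc and adds Cohen reals $r_\alpha$ $(\alpha<\kappa)$, with $p$ forcing $r_\alpha\in p(\alpha)$.

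Suppose that $p_0$ forces that $\dot d$ is a counterexample to (3) for $m$. For each $i<m$ and each sequence $(\alpha_j:j\ne i)$ of ordinals below $\omega_m$, fix a maximal antichain below $p_0$, each member of which forces some specified positive rational to be less than
$$\dot d\Bigl(\sum_{j\ne i}(i-j)r_{\alpha_j}\Bigr).$$
Let $S_i(\alpha_j:j\ne i)$ be the union of the domains of its members. This is a countable set containing the domain of $p_0$. Take $\alpha_0<\dots<\alpha_{m-1}$ as in (2), and let $\mathcal A_i$ be the antichain belonging to $i$ and $(\alpha_j:j\ne i)$.

Call $p\le p_0$ *balanced* if its domain contains every $\alpha_j$ and there are $z_j\in p(\alpha_j)$ with $\sum z_j=0$. Balanced conditions exist, because no $\alpha_j$ is in the domain of $p_0$.

Let $p$ be balanced and let $i<m$. Shrink the intervals $p(\alpha_j)$, $j\ne i$, around the points $z_j$ so that $-\sum_{j\ne i}z'_j\in p(\alpha_i)$ for all choices of $z_j'$ in the new intervals. The resulting condition is compatible with some $q\in\mathcal A_i$. Form their common extension by intersecting intervals coordinatewise. Since $\alpha_i$ is not in the domain of $q$, the interval at $\alpha_i$ is unchanged, and so the extension is balanced.

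Doing this for every $i$, we obtain a balanced condition and a rational $\varepsilon>0$ such that the condition forces $\dot d(y_i(r))>\varepsilon$ for all $i$, where $r=(r_{\alpha_0},\dots,r_{\alpha_{m-1}})$. Its intervals are open, so they can be shrunk to force $0<h(r)<\varepsilon$ as well. This contradicts the choice of $p_0$. ∎

The three Claims prove the Theorem. ∎

Let $\kappa>\aleph_\omega$ be a regular cardinal in a model of GCH. We can make $\mathfrak c=\kappa$ either by adding Cohen reals or by forcing Martin's axiom (see [11]). In the first extension $W(F)$ holds for all $F$. In the second it holds exactly when $|F|\le3$, by Theorems 4 and 6.

## 5. When $T_x$ is countable

If the requirement that $h$ be small is replaced by a cardinality requirement, the difference between three and four points disappears. The next theorem extends the weaker notion considered in [3] to all finite colorings and all $F$.

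**Theorem 8.** *Let $|F|\ge3$. There is a finite coloring of $\mathbb R$ in which every $T_x$ is countable if and only if $\mathfrak c<\aleph_\omega$.*

**Proof.** If $\mathfrak c=\aleph_n$, start from the constant coloring of countable spaces and apply Theorem 3 a total of $n$ times.

Assume now that $\mathfrak c>\aleph_\omega$ and that $f$ is a $k$-coloring in which every $T_x$ is countable. Let $\{b_\alpha:\alpha<\mathfrak c\}$ be a Hamel basis consisting of positive numbers. By the Hales–Jewett theorem (see [7]) there is an $m$ such that every $k$-coloring of $F^m$ has a monochromatic combinatorial line.

Let $S_i(\alpha_j:j\ne i)$ be the set of indices occurring in the supports of the elements of $T_x$, where $x$ ranges over the sums $\sum_{j\ne i}t_jb_{\alpha_j}$ with $t_j\in F$. This set is countable. Choose $\alpha_0<\dots<\alpha_{m-1}$ by (2), and color $(t_0,\dots,t_{m-1})\in F^m$ by $f\bigl(\sum_jt_jb_{\alpha_j}\bigr)$.

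A monochromatic line gives a nonempty set $I\subseteq\{0,\dots,m-1\}$ and elements $t_j\in F$ $(j\notin I)$ such that
$$\sum_{j\in I}b_{\alpha_j}\in T_x,\qquad\text{where } x=\sum_{j\notin I}t_jb_{\alpha_j}.$$
As $0\in F$, it follows that $\alpha_i\in S_i(\alpha_j:j\ne i)$ for each $i\in I$. This is a contradiction. ∎

## References

[1] K. Ciesielski: Uniformly antisymmetric functions and $K_5$, *Real Anal. Exchange* **21** (1995/96), 147–153.

[2] K. Ciesielski, L. Larson: Uniformly antisymmetric functions, *Real Anal. Exchange* **19** (1993/94), 226–235.

[3] K. Ciesielski, K. Muthuvel, A. Nowik: On nowhere weakly symmetric functions and functions with two-element range, *Fund. Math.* **168** (2001), 119–130.

[4] K. Ciesielski, S. Shelah: Uniformly antisymmetric functions with bounded range, *Real Anal. Exchange* **24** (1998/99), 615–619.

[5] P. Frankl, V. Rödl: Extremal problems on set systems, *Random Structures Algorithms* **20** (2002), 131–164.

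[6] F. Galvin, A. W. Miller: $\gamma$-sets and other singular sets of real numbers, *Topology Appl.* **17** (1984), 145–155.

[7] R. L. Graham, B. L. Rothschild, J. H. Spencer: *Ramsey Theory*, 2nd ed., Wiley, 1990.

[8] N. Hindman, I. Leader, D. Strauss: Pairwise sums in colourings of the reals, *Abh. Math. Semin. Univ. Hambg.* **87** (2017), 275–287.

[9] P. Komjáth, I. Leader, P. A. Russell, S. Shelah, D. T. Soukup, Z. Vidnyánszky: Infinite monochromatic sumsets for colourings of the reals, *Proc. Amer. Math. Soc.* **147** (2019), 2673–2684.

[10] P. Komjáth, S. Shelah: On uniformly antisymmetric functions, *Real Anal. Exchange* **19** (1993/94), 218–225.

[11] K. Kunen: *Set Theory*, College Publications, 2011.

[12] C. Kuratowski: Sur une caractérisation des alephs, *Fund. Math.* **38** (1951), 14–17.

[13] B. S. Thomson: *Symmetric Properties of Real Functions*, Marcel Dekker, 1994.
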